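# Smaller Derandomized Graph Products using a Windowed Low Degree Long Code

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinur, Harsha, Srinivasan and Varma showed that two theorems about $K_3^{\otimes R}$ remain true in a much smaller subgraph: the stability of maximum independent sets, and a "majority is stablest" theorem for pairs of sets of density $\mu$. For the latter, their subgraph has $\exp((\log R)^{O(\log 1/\mu)})$ vertices.

Our main result gives the same conclusion on a subgraph with $\exp(C_\mu\log^2R)$ vertices, where $C_\mu=2^{O((\log\log 1/\mu)^2)}$. We also show that their own subgraph needs only degree $O(\log\log 1/\mu)$. This answers a question they raised, and it is optimal. For the stability theorem, $R^{O(\log R)}$ vertices suffice, or $O(R^2)$ if vertices may be weighted. As an application, we shorten their reduction from Unique Games to graph coloring.

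## 1 Introduction

The low degree long code of Barak et al. [BGH+] replaces the space of all functions on $\mathbb F^r$ by the polynomials of degree at most $d$. Dinur, Harsha, Srinivasan and Varma [DHSV] used it to shrink the product graph $K_3^{\otimes R}$, where $R=3^r$. Their subgraph has $3^{r^{O(d)}}$ vertices, and $d$ must grow as the sets under study become sparser. In this paper we bring the exponent of $r$ down to $2$ at every density, and we determine the degree that their construction needs.

The vertices of $K_3^{\otimes R}$ are the functions $\mathbb F_3^r\to\mathbb F_3$. Two of them are adjacent if they differ at every point. Let $U$ be a linear space of such functions that contains the constants, and let $U^2$ be the span of the products $pp'$ with $p,p'\in U$. The graph $\mathcal G_U$ has vertex set $U^2$, and its random edge is
$$(f,f')=\bigl(f,\ f+a(p^2+1)\bigr),\qquad f\in U^2,\ p\in U,\ a\in\{1,2\}\ \text{ uniform}.$$
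Since $p^2+1$ never vanishes, $\mathcal G_U$ is a subgraph of $K_3^{\otimes R}$. The graph of [DHSV] is the case $U=\mathsf P_{r,d}$, the polynomials of degree at most $d$, for which $U^2=\mathsf P_{r,2d}$.

### 1.1 Derandomized graph products

A *dictator* is a set $\{f:f(x)=c\}$. Call a subgraph of $K_3^{\otimes R}$ *stable* if its independent sets have density at most $1/3$, and each one of density at least $1/3-\epsilon$ is $O(\epsilon)$-close to a dictator. Taking $\epsilon=0$ shows that the dictators are the only extremal sets.

Alon, Dinur, Friedgut and Sudakov [ADFS] proved that $K_3^{\otimes R}$ is stable. The subgraph of [DHSV] is stable for a large constant $d$, and it has $3^{\mathrm{poly}(r)}$ vertices.

**Theorem 1.1.** For every $R=3^r$:

1. There is an explicit $U$ such that $\mathcal G_U$ is stable and has $3^{O(r^2)}$ vertices.
2. There is a stable vertex-weighted subgraph with at most $9R^2$ vertices.

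In both graphs, the values of a random vertex are uniform and pairwise independent.

### 1.2 Derandomized "majority is stablest" result

Dinur, Mossel and Regev [DMR] proved that two dense subsets of $K_3^{\otimes R}$ with few edges between them share an influential coordinate. Dinur and Shinkar [DS] made the bounds polynomial. We use the same degree $k$ influences as [DHSV]; see Section 2.2.

**Definition 1.2.** The graph $\mathcal G_U$ has property $\mathrm{MIS}(\mu,\delta,k)$ if, whenever $A,B:U^2\to[0,1]$ satisfy
$$\mathbb EA\ge\mu,\qquad \mathbb EB\ge\mu,\qquad \mathbb E\,A(f)B(f')\le\delta,$$
some $x\in\mathbb F_3^r$ has $\mathrm{Inf}^{\le k}_x(A)\ge\delta$ and $\mathrm{Inf}^{\le k}_x(B)\ge\delta$.

To our knowledge, the smallest subgraph previously known to have this property is the following.

**Theorem 1.3 ([DHSV]).** Property $\mathrm{MIS}(\mu,\mu^{O(1)},O(\log 1/\mu))$ holds for $U=\mathsf P_{r,d}$ with $d=O(\log 1/\mu)$.

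The same paper raises the question whether $d=O(\log\log 1/\mu)$ is enough. Our main theorem answers it and gives a smaller graph. All implied constants are absolute, and $\log\log$ is read as at least $1$.

**Theorem 1.4 (Main).** For every $0<\mu\le1/2$ there are $\delta=\mu^{O(1)}$ and $k=O(\log 1/\mu)$ such that, for every $r$, the graph $\mathcal G_U$ has property $\mathrm{MIS}(\mu,\delta,k)$ for each of the following:

1. An explicit space $U$ with $\log_3|U^2|\le 2^{O((\log\log 1/\mu)^2)}\,r^2$.
2. The space $U=\mathsf P_{r,d}$ with $d=O(\log\log 1/\mu)$.

The degree in part 2 is optimal up to a constant factor (Proposition 5.6). So part 1, which has $R^{O(\log R)}$ vertices for each fixed $\mu$, cannot be obtained from $\mathsf P_{r,d}$. We do not know whether $R^{O_\mu(1)}$ vertices suffice.

The proof has two ingredients. The first is a space $U$ of dimension $O_\mu(r)$, spanned by traces of monomials whose variables lie in a short window of Frobenius powers. We show that every character of $U^2$ with a large eigenvalue has small support.

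The second is a new way to pass from $\mathcal G_U$ to a product space. In [DHSV] this step uses the generator of Kane and Meka [KM], which costs $\mathrm{poly}(1/\mu)$-wise independence. We transfer only the low degree part of the product $A(f)B(f')$ and control the rest by analytic continuation. This needs only $O(\log 1/\mu)$-wise independence.

Several ideas come from earlier work. The edge distribution and the lifting of low degree functions are those of [DHSV]. Bounding eigenvalues by the rank of a bilinear form goes back to Dinur and Guruswami [DG] and Guruswami et al. [GHH+]; see also the quadratic code of Khot and Saket [KS]. Lemma 3.3 is the distance argument for Gabidulin codes [Gab], and Lemma 3.5 adapts BCH decoding. Step 2 of Lemma 3.4 is a ternary version of a minimal monomial argument of Guruswami, Ren and Tang [GRT].

#### 1.2.1 Application to graph coloring

A Unique Games instance is a simple right-regular bipartite graph $(V_1,V_2,E)$ with a permutation $\pi_e$ of the labels for each edge. An edge $e=(u,v)$ is satisfied if $\pi_e$ maps the label of $v$ to the label of $u$. We take the label set to be $\mathbb F_3^r$, identified with the field $\mathbb F_R$.

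**Theorem 1.5.** For all sufficiently small $s>0$, there is a reduction from such instances on $n$ vertices, with $\mathbb F_3$-affine constraints, to graphs with the following properties.

- If some labeling satisfies every edge incident to a $1-c$ fraction of $V_2$, then a $1-c$ fraction of the vertices induces a $3$-colorable subgraph.
- If no labeling satisfies more than an $s$ fraction of the edges, then every independent set has density at most $s^{\Omega(1)}$.

The graph has $n\cdot3^{r^{O(\log\log 1/s)}}$ vertices. If all constraints have the form $y\mapsto\gamma y+\gamma'$ over $\mathbb F_R$, it has $n\cdot 3^{2^{O((\log\log 1/s)^2)}r^2}$ vertices.

The reduction of [DHSV] has size $n\cdot3^{r^{O(\log 1/s)}}$. In their regime $r=\mathrm{poly}(1/s)$, this is polynomial down to $s=2^{-\Theta(\sqrt{\log\log n})}$. Our two bounds are polynomial down to $s=(\log n)^{-\Theta(1/\log\log\log n)}$ and $s=(\log n)^{-\Theta(1)}$ respectively.

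As in [DHSV], hardness follows only under a Unique Games conjecture with these sub-constant parameters. For constant parameters, recent preprints establish NP-hardness of coloring, and of finding large independent sets in, $3$-colorable graphs [FMW, Ope].

## 2 Preliminaries

### 2.1 Faithful spaces

For $\alpha:\mathbb F_3^r\to\mathbb F_3$, let $|\alpha|$ be the size of its support, and put $L_\alpha(f)=\sum_x\alpha(x)f(x)$. The *rank* of a linear functional $L:U^2\to\mathbb F_3$ is the rank of the bilinear form $(p,p')\mapsto L(pp')$ on $U$.

**Definition 2.1.** The space $U$ is *$\ell$-faithful* if:

- **(F1)** the values of a uniform $p\in U$ are uniform and $\ell$-wise independent;
- **(F2)** every $L$ of rank at most $\ell$ equals $L_\alpha$ for some $\alpha$ with $|\alpha|\le\ell$.

By (F1), $L_\alpha$ has rank exactly $|\alpha|$ when $|\alpha|\le\ell$. Hence, for $2k\le\ell$, the map $\alpha\mapsto L_\alpha$ is a bijection from $\{\alpha:|\alpha|\le k\}$ onto the functionals of rank at most $k$. Since $U\subseteq U^2$, a uniform element of $U^2$ is also $\ell$-wise independent.

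### 2.2 Fourier analysis

A function $F$ on a product probability space has an orthogonal (Efron–Stein) decomposition $F=\sum_SF^S$. Write
$$F^{=j}=\sum_{|S|=j}F^S,\qquad \mathrm{Inf}_x(F)=\sum_{S\ni x}\|F^S\|_2^2=\mathbb E\,\mathrm{Var}_xF .$$
The function has *degree* at most $m$ if $F^{=j}=0$ for $j>m$. By hypercontractivity [O'D, Chapter 10], there is a constant $\beta\ge1$ such that every complex function $q$ of degree at most $m$ on $\mathbb F_3^R$ or $(\mathbb F_3^2)^R$ satisfies
$$\|q\|_4\le\beta^m\|q\|_2. \tag{2.1}$$

Let $\omega=e^{2\pi i/3}$. The characters of $U^2$ are the functions $\omega^{L(f)}$, and we write $\chi_\alpha=\omega^{L_\alpha}$. For $\ell$-faithful $U$, $2k\le\ell$ and $A:U^2\to\mathbb R$, define
$$A^{\le k}=\sum_{|\alpha|\le k}\widehat A(\alpha)\chi_\alpha,\qquad \mathrm{Inf}^{\le k}_x(A)=\sum_{|\alpha|\le k,\ \alpha(x)\ne0}|\widehat A(\alpha)|^2 .$$
The first formula also defines a real function on all of $\mathbb F_3^R$, whose influences are the $\mathrm{Inf}_x^{\le k}(A)$. The Fourier expansion of $A-A^{\le k}$ on $U^2$ involves only functionals of rank greater than $k$.

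**Lemma 2.2.** Let $L$ have rank $\rho$, and let $\phi_L(p)=\omega^{L(p^2)}$ for $p\in U$. Then $|\mathbb E\phi_L|=3^{-\rho/2}$. If $U$ is $\ell$-faithful and $4m\le\ell$, then
$$\|\Pi_m\phi_L\|_2^2\le\beta^{2m}3^{-\rho/2},$$
where $\Pi_m$ is the projection in $L^2(U)$ onto the span of the $\chi_\alpha$ with $|\alpha|\le m$.

*Proof.* Write $L(p^2)=\sum_{t=1}^\rho\pm z_t(p)^2$ with independent linear forms $z_t$. The Fourier coefficients of $\phi_L$ have modulus $3^{-\rho/2}$ on the span of the $z_t$ and vanish elsewhere. This gives the first claim.

Let $q$ be the sum of the $n$ characters $\chi_\alpha$, $|\alpha|\le m$, that come from this span. Then $q=n$ on the common kernel of the $z_t$. By (F1) and (2.1),
$$n^43^{-\rho}\le\|q\|_4^4\le\beta^{4m}n^2 .$$
Hence $\|\Pi_m\phi_L\|_2^2=n3^{-\rho}\le\beta^{2m}3^{-\rho/2}$. ∎

### 2.3 Products of Markov chains

Fix a reversible, irreducible, aperiodic Markov chain on a finite set $\Omega$. Let $(z,z')\in\Omega^R\times\Omega^R$ consist of $R$ independent stationary steps. We use the following quantitative form, due to Friedgut and Regev, of a theorem of [DFR].

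**Theorem 2.3 ([FR, Theorem 2.1]).** There is $c>0$, depending only on the chain, with the following property. Let $0<\epsilon\le1/2$, and let $\mathcal A,\mathcal B:\Omega^R\to[0,1]$ satisfy $\mathbb E\mathcal A(z)\mathcal B(z')\le\epsilon^c$. Then there are a set $J$ of at most $\epsilon^{-c}$ coordinates and sets $T_1,T_2\subseteq\Omega^R$ depending only on $J$ such that each of
$$\mathbb E[\mathcal A\mathbf 1_{\overline{T_1}}],\qquad \mathbb E[\mathcal B\mathbf 1_{\overline{T_2}}],\qquad \Pr[z\in T_1,\ z'\in T_2]$$
is at most $\epsilon$.

**Corollary 2.4.** If in addition $\mathbb E\mathcal A\cdot\mathbb E\mathcal B\ge6\epsilon$, then some $x$ has $\mathrm{Inf}_x(\mathcal A),\mathrm{Inf}_x(\mathcal B)\ge\epsilon^{2c+2}$.

*Proof.* Let $\mathcal A_J,\mathcal B_J$ be the conditional expectations given the coordinates in $J$. The three bounds give $\mathbb E\mathcal A_J(z)\mathcal B_J(z')\le3\epsilon$. On the other hand, Cauchy–Schwarz gives
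$$\mathbb E\mathcal A_J(z)\mathcal B_J(z')\ge6\epsilon-\sum_{\emptyset\ne S\subseteq J}\|\mathcal A^S\|_2\|\mathcal B^S\|_2\ge6\epsilon-\sum_{x\in J}\sqrt{\mathrm{Inf}_x(\mathcal A)\,\mathrm{Inf}_x(\mathcal B)} .$$
So some term of the last sum is at least $\epsilon^{c+1}$. Both influences are at most $1$, and the claim follows. ∎

## 3 Windowed Low Degree Polynomials

For $a\in\mathbb Z$, let $X_a:\mathbb F_R\to\mathbb F_R$ be the map $y\mapsto y^{3^a}$. As functions, $X_a^3=X_{a+1}$ and $X_{a+r}=X_a$. A *monomial* is a formal product $X_{a_1}\cdots X_{a_j}$ with integer indices, and its degree is $j$. Different monomials may define the same function.

**Definition 3.1.** A monomial is *admissible* if its degree is at most $d$ and its indices lie among $w$ consecutive integers. Let $W$ be the $\mathbb F_R$-span of the functions defined by admissible monomials. Let $U_{w,d}$ consist of the $\mathbb F_3$-valued members of $W$.

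Write $U=U_{w,d}$. The map $\sigma g=g^3$ raises all indices by one and is a bijection of $W$. So $\mathrm{Tr}(\gamma g)\in U$ for $g\in W$ and $\gamma\in\mathbb F_R$, and expanding in a dual basis gives $W=U\otimes\mathbb F_R$. Every admissible monomial is a shift of a monomial in $X_0,\dots,X_{w-1}$, and shifts have period $r$. Therefore
$$\dim U\le r(w+1)^d,\qquad \dim U^2\le r^2(w+1)^{2d}. \tag{3.1}$$
The maps $X_0,\dots,X_{r-1}$ have the same $\mathbb F_R$-span as the coordinate functions of $\mathbb F_3^r$. Hence $U_{w,d}=\mathsf P_{r,d}$ when $w\ge r$.

**Theorem 3.2.** Let $\ell\ge1$ and $\lambda=\lceil\log_2(2\ell+1)\rceil$. If $w\ge6\ell$ and $d\ge9\lambda$, then $U_{w,d}$ is $\ell$-faithful.

Fix these parameters. Since $3\ell<3^\lambda$ and $\lambda\le2\ell$, ternary expansion shows:
$$\text{each } y^i \text{ with } i\le3\ell \text{ is a monomial of degree at most } 2\lambda \text{ in } X_0,\dots,X_{2\ell-1}. \tag{3.2}$$
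Extend each functional $L$ on $U^2$ linearly over $\mathbb F_R$. Its rank on $W\times W$ is unchanged, and $L(\sigma g)=L(g)^3$. Call a monomial *small* if it has degree at most $4\lambda+1$ and involves only $X_0,\dots,X_{2\ell-1}$. The theorem will follow from three lemmas.

**Lemma 3.3 (Shifting).** Let $L$ have rank at most $\kappa$, and let $g,h\in W$. If $L(g\,\sigma^bh)=0$ for $\kappa$ consecutive integers $b$, then this holds for all $b\in\mathbb Z$.

*Proof.* Diagonalizing over $\mathbb F_3$ gives $L(gh)=\sum_{t\le\kappa}c_tz_t(g)z_t(h)$, where the $z_t$ extend linear forms on $U$. In particular $z_t(\sigma^bh)=z_t(h)^{3^b}$.

Let $\gamma_1,\dots,\gamma_n$, with $n\le\kappa$, be an $\mathbb F_3$-basis for the span of the $z_t(h)$. Then $L(g\,\sigma^bh)=\sum_ic_i'\gamma_i^{3^b}$ with coefficients independent of $b$. The Moore matrix $(\gamma_i^{3^b})$ on $n$ consecutive values of $b$ is invertible, so every $c_i'$ is zero. ∎

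**Lemma 3.4 (Localization).** A nonzero $L$ of rank at most $2\ell$ is nonzero on some small monomial.

*Proof.* Put $\kappa=2\ell$. Call a monomial *live* if it is a product of two admissible monomials and $L$ is nonzero on it. Shifts of live monomials are live. Call a live monomial *minimal* if its degree is as small as possible.

*Step 1: some minimal monomial has all its indices in $[0,w)$.* Take a minimal monomial $nn'$ with $n,n'$ admissible. If either factor is $1$, a shift suffices. Otherwise, shift the product so that $n$ has least index $0$. By Lemma 3.3, we may then shift $n'$ to have least index $b\in[0,\kappa)$ while the product stays live.

Refactor the product as $n_1n_2$, where $n_1$ takes the $\deg n$ variables with smallest indices. The indices of $n_1$ lie in $[0,w)$ and those of $n_2$ lie in $[b,b+w)$, so both are admissible.

Define the spread of a monomial as its largest index minus its smallest. The spreads of $n_1$ and $n_2$ sum to at most $w+\kappa-2$. Since $w\ge3\kappa$, one of them has spread at most $w-\kappa$. Shift the product so that the other factor lies in $[0,w)$. Then use Lemma 3.3 to give the narrow factor a least index in $[0,\kappa)$. All indices now lie in $[0,w)$.

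*Step 2: this monomial has degree at most $4\lambda+1$.* Write it as $n=n_0X_{w-1}^s$, where $n_0$ does not involve $X_{w-1}$. Note that every monomial of degree at most $2d$ with indices in $[0,w)$ is a product of two admissible ones.

Suppose that $\deg n_0\ge4\lambda$. Write $n=e_1e_2n_*$, where $n_*$ has degree $4\lambda$ in $X_0,\dots,X_{w-2}$, and $\deg e_1,\deg e_2\le d-2\lambda$. Replace $n_*$ by the lexicographically least monomial of degree $4\lambda$ in these variables with $L(e_1e_2n_*)\ne0$.

No cube $X_a^3$ divides $n_*$, since replacing it by $X_{a+1}$ would contradict minimality. So $n_*$ contains $2\lambda$ distinct variables, which we group into $\lambda$ pairs. Choose one variable from each pair, together with a fixed half of the other $2\lambda$ factors. This produces $2^\lambda$ distinct divisors $u$ of $n_*$, each of degree $2\lambda$.

The matrix with entries $L\bigl((e_1u)\cdot(e_2n_*/u')\bigr)$ has a nonzero diagonal. Its entries vanish when $u<u'$, because then $un_*/u'<n_*$. Its rows and columns are admissible monomials, so $L$ has rank at least $2^\lambda>\kappa$. This contradiction shows that $\deg n_0\le4\lambda-1$.

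Now suppose that $s\ge3$, and let $s'=\min(s,d)$. Then $n/X_{w-1}^{s'}$ is admissible. So is $X_{w-1}^{s'-3}X_w$, which defines the same function as $X_{w-1}^{s'}$. Their product is live and has smaller degree than $n$, a contradiction. Hence $s\le2$ and $\deg n\le4\lambda+1$.

*Step 3: moving the variables.* The monomial $n$ is now admissible. For each of its variables in turn, apply Lemma 3.3 with $h=X_a$ and $g=n/X_a$ to move the index $a$ into $[0,\kappa)$. The result is live and small. ∎

**Lemma 3.5 (Decoding).** If $L$ has rank at most $\ell$, there is $\alpha$ with $|\alpha|\le\ell$ such that $L$ and $L_\alpha$ agree on all small monomials.

*Proof.* Let $W_0$ be the span of the monomials of degree at most $7\lambda$ in $X_0,\dots,X_{2\ell-1}$, and set
$$J=\{g\in W:\ L(g\,\sigma^bh)=0\text{ for all }h\in W_0,\ b\in\mathbb Z\}.$$
This is a subspace closed under $\sigma$.

By the rank bound, there is a nonzero $P\in\mathbb F_R[y]$ of degree at most $\ell$ with $L(Ph)=0$ for all $h\in W$. Let $i\le3\ell-\deg P$ and $h\in W_0$. For $0\le b<\ell$, (3.2) gives $y^i\sigma^bh\in W$, so $L(Py^i\,\sigma^bh)=0$. Lemma 3.3 extends this to all $b$. Thus
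$$g-(g\bmod P)\in J\qquad\text{for every polynomial } g \text{ of degree at most }3\ell. \tag{3.3}$$

For $a\ge0$, let $Q_a=y^{3^a}\bmod P$. We claim that $X_a-Q_a\in J$. The case $a=0$ is (3.3). Given the claim for $a$, applying $\sigma$ yields $X_{a+1}-Q_a^3\in J$, and (3.3) yields $Q_a^3-Q_{a+1}\in J$.

Define $\Lambda(g)=L(g\bmod P)$ on $\mathbb F_R[y]$. By (3.3), $\Lambda=L$ on polynomials of degree at most $3\ell$. For every small monomial $n=X_{a_1}\cdots X_{a_j}$ and every polynomial $g$ of degree at most $\ell$, we have
$$L(gn)=\Lambda\bigl(g\,y^{3^{a_1}+\dots+3^{a_j}}\bigr). \tag{3.4}$$
Indeed, if $n=X_an'$, then $gn'$ and $n'$ lie in $W_0$. Hence $L(gn)=L(gQ_an')=L\bigl((gQ_a\bmod P)\,n'\bigr)$, and (3.4) follows by induction on $j$.

Since $X_r=X_0$ as functions, $Q_r-Q_0\in J$. For $\deg g\le\ell$ this gives
$$\Lambda\bigl((y^R-y)g\bigr)=L\bigl((Q_r-Q_0)g\bigr)=0 .$$
So $\Lambda$ vanishes on the ideal $(P,\,y^R-y)$. This ideal consists of the polynomials that vanish on the set $S$ of roots of $P$ in $\mathbb F_R$. Therefore $\Lambda(g)=\sum_{x\in S}\alpha(x)g(x)$ for some $\alpha(x)\in\mathbb F_R$, and $|S|\le\ell$.

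If $g$ is the Lagrange polynomial of $x$ in $S$, then $\alpha(x)^3=L(g)^3=L(g^3)=\Lambda(g^3)=\alpha(x)$. Thus $\alpha$ is $\mathbb F_3$-valued, and (3.4) with $g=1$ finishes the proof. ∎

*Proof of Theorem 3.2.* By (3.2), $U$ contains $\mathrm{Tr}(g)$ for every polynomial $g$ of degree less than $\ell$. Interpolation then gives (F1).

For (F2), take $\alpha$ from Lemma 3.5. The functional $L-L_\alpha$ has rank at most $2\ell$ and vanishes on all small monomials. By Lemma 3.4, it is zero. ∎

## 4 Derandomized $K_3^{\otimes R}$

In this section we prove Theorem 1.1. Part 1 follows the spectral method of [ADFS, DHSV] and the argument of Friedgut, Kalai and Naor [FKN]. Part 2 encodes an affine linearity test, in the manner of [BLR]. In both parts we may assume that $\epsilon$ is small.

*Proof of part 1.* By Theorem 3.2 and (3.1), there is an $8$-faithful $U$ with $\dim U^2=O(r^2)$. The character $\omega^L$ has eigenvalue $\mathrm{Re}\,\mathbb E_p\,\omega^{L(p^2+1)}$ in $\mathcal G_U$. If $L$ has rank $1$, it is $\pm$ a point evaluation, and the eigenvalue is $-1/2$. If the rank is at least $2$, the eigenvalue is at least $-1/3$ by Lemma 2.2.

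Let $A$ indicate an independent set of density $\eta$. Put $F=A^{\le1}$ and $t=\|A-F\|_2^2$. Then
$$0=\mathbb EA(f)A(f')\ge\eta^2-\tfrac12(\eta-\eta^2)+\tfrac16t,$$
so $t\le3\eta(1-3\eta)$. Hence $\eta\le1/3$, and $\eta\ge1/3-\epsilon$ implies $t\le3\epsilon$.

The function $q=F^2-F=(F-A)(F+A-1)$ has $\|q\|_1=O(\sqrt\epsilon)$. It has degree $2$, so (2.1) applies to it by $8$-wise independence. Hölder's inequality then gives $\|q\|_2\le\beta^4\|q\|_1=O(\sqrt\epsilon)$.

Write $F=\eta+\sum_xF_x$, where $F_x$ is a mean-zero function of $f(x)$, and let $v_x=\|F_x\|_2^2$. The degree $2$ part of $q$ shows that $\sum_{x\ne x'}v_xv_{x'}=O(\epsilon)$. Since $\sum_xv_x=2/9-O(\epsilon)$, a single $v_x$ accounts for all but $O(\epsilon)$ of this sum.

Thus $\|A-\eta-F_x\|_2^2=O(\epsilon)$. Rounding $\eta+F_x$ gives a Boolean function of $f(x)$ that is $O(\epsilon)$-close to $A$. Its density must be $1/3$, so it is a dictator. ∎

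*Proof of part 2.* For linear forms $u$ and $p\ne0$ on $\mathbb F_3^r$, define the *cloud*
$$\{u+h\circ p\ :\ h:\mathbb F_3\to\mathbb F_3\}.$$
It induces a copy of $K_3^{\otimes3}$. Our graph is induced on the union of the clouds, and a random vertex is a uniform element of a uniform cloud. Such a vertex is a uniform affine function plus an independent multiple of $p^2$. This gives pairwise independence and the bound $9R^2$.

By [ADFS], an independent set $A$ has at most $9$ of the $27$ vertices of a cloud. If it has $9$, we call the cloud *full*, and then $A$ meets it in a set $\{h:h(s)=c\}$. So $A$ has weight at most $1/3$. If its weight is at least $1/3-\epsilon$, all but a $27\epsilon$ fraction of the clouds are full.

For linear $u$, let $\psi(u)\in\mathbb F_3$ be the constant with $u-\psi(u)\in A$ if one exists, and arbitrary otherwise. In a full cloud, $\psi(u+tp)=ts-c$. Therefore $\psi(u-p)+\psi(u)+\psi(u+p)=0$ with probability $1-O(\epsilon)$ over all $u,p$.

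For $\Psi=\omega^\psi$, this gives $|\sum_x\widehat\Psi(x)^3|\ge1-O(\epsilon)$. By Parseval, some $|\widehat\Psi(x)|$ is at least $1-O(\epsilon)$. Hence there is $c_1$ such that $\psi(u)=u(x)-c_1$ for all but an $O(\epsilon)$ fraction of $u$.

All but an $O(\epsilon)$ fraction of the clouds are full and obey this formula at $u$ and at $u+p$. In such a cloud, $s=p(x)$ and $c=c_1-u(x)$. So $A$ agrees there with the dictator $\{f:f(x)=c_1\}$. ∎

## 5 Derandomized Majority is Stablest

We prove the following statement about all faithful spaces.

**Theorem 5.1.** For every $0<\mu\le1/2$ there are $\delta=\mu^{O(1)}$ and $k=O(\log 1/\mu)$ such that $\mathcal G_U$ has property $\mathrm{MIS}(\mu,\delta,k)$ whenever $U$ is $4k$-faithful.

*Proof of Theorem 1.4.* Apply Theorem 3.2 with $\ell=4k$ and $d=9\lambda=O(\log\log 1/\mu)$. Taking $w=6\ell$ gives part 1, by (3.1). Taking $w=\max(6\ell,r)$ gives part 2. ∎

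It is convenient to reflect one endpoint of the edge. Given $f$ and $p$, put
$$g=1+p^2-f .$$
We write $\mathbb E_U$ when $(f,p)$ is uniform on $U^2\times U$. In the rest of this section, a plain expectation involving $f,p,g$ means that $f$ and $p$ are uniform on $\mathbb F_3^R$. In both settings $(g,p)$ has the same law as $(f,p)$. If $U$ is $\ell$-faithful, the two expectations agree on functions of degree at most $\ell$ in the pairs $(f(x),p(x))$.

In the product setting, define an *observation* $\xi$. Independently for each $x$, let $\xi(x)$ be one of
$$(f(x),g(x)),\qquad(f(x),*),\qquad(*,g(x)),$$
each with probability $1/3$. Given $\xi$, the strings $f$ and $g$ are independent, because at every coordinate at least one of them is known.

Let $\Omega=\{0,1\}\times\mathbb F_3$. Put $z(x)=(0,f(x))$ if $f(x)$ is revealed, and $z(x)=(1,g(x))$ otherwise. Define $z'$ in the same way with $f$ and $g$ exchanged. Given $\xi$, the law of $f$ depends only on $z$, and the law of $g$ depends only on $z'$.

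The pair $(z(x),z'(x))$ has a symmetric law, so it is a stationary step of a reversible chain on $\Omega$. This chain joins $(0,s)$ to $(1,s)$, and it joins $(0,s)$ to $(0,t)$ when $s+t\ne0$. It is irreducible, and the loop at $(0,1)$ makes it aperiodic.

Theorem 5.1 reduces to the next lemma.

**Lemma 5.2.** There is an absolute constant $\theta>0$ such that, for every $m\ge1$, there is $k=O(m)$ with the following property. Let $U$ be $4k$-faithful, and let $A,B:U^2\to[0,1]$ satisfy $\mathbb E_UA(f)B(g)\le9^{-m}$. Then there are $\mathcal A,\mathcal B:\Omega^R\to[0,1]$ such that:

1. $\mathbb E\mathcal A\ge\frac34\mathbb EA$ and $\mathbb E\mathcal B\ge\frac34\mathbb EB$;
2. $\mathrm{Inf}_x(\mathcal A)\le\mathrm{Inf}^{\le k}_x(A)$ and $\mathrm{Inf}_x(\mathcal B)\le\mathrm{Inf}^{\le k}_x(B)$ for all $x$;
3. $\mathbb E\mathcal A(z)\mathcal B(z')\le4\cdot3^{-\theta m}$.

*Proof of Theorem 5.1.* Let $c$ be the constant of Theorem 2.3 for our chain, and let $\epsilon=\mu^2/24$. Choose $m=O(\log 1/\mu)$ with $4\cdot3^{-\theta m}\le\epsilon^c$. Take $k$ from Lemma 5.2, and set $\delta=\min(9^{-m}/2,\ \epsilon^{2c+2})$.

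Let $A,B$ satisfy the hypotheses of Definition 1.2. An edge with $a=-1$ has $f'=-g$, so $\mathbb E_UA(f)B(-g)\le2\delta\le9^{-m}$. The function $g\mapsto B(-g)$ has the same mean and influences as $B$. Apply Lemma 5.2 to $A$ and this function, and then apply Corollary 2.4. ∎

### 5.1 Proof of Lemma 5.2

The first step shows that truncating $A$ and $B$ barely changes the low degree part of their product.

**Lemma 5.3.** Let $U$ be $\ell$-faithful, with $4m\le\ell$ and $2k\le\ell$. Let $D,B:U^2\to[0,1]$, and let $q(f,p)$ be real of degree at most $m$. Then
$$\bigl|\mathbb E_U\bigl[D(f)\,(B-B^{\le k})(g)\,q\bigr]\bigr|\le\beta^m3^{-k/4}\|q\|_2 .$$
The same bound holds with $f$ and $g$ exchanged.

*Proof.* For fixed $f$, the factor $(B-B^{\le k})(g)$ is the following function of $p$:
$$h_f=\sum_{\mathrm{rank}\,L>k}\widehat B(L)\,\omega^{L(1)-L(f)}\phi_L .$$
Orthogonality in $f$, Lemma 2.2 and Parseval give
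$$\mathbb E_f\|\Pi_mh_f\|_2^2=\sum_{\mathrm{rank}\,L>k}|\widehat B(L)|^2\,\|\Pi_m\phi_L\|_2^2\le\beta^{2m}3^{-k/2}.$$
Since $q(f,\cdot)$ lies in the range of $\Pi_m$, the quantity to be bounded is at most $\mathbb E_f\bigl[\|q(f,\cdot)\|_2\|\Pi_mh_f\|_2\bigr]$. Cauchy–Schwarz and $\mathbb E_Uq^2=\|q\|_2^2$ complete the proof. The second statement follows by symmetry. ∎

Now work in the product setting. For $F,H:\mathbb F_3^R\to\mathbb R$, define
$$G(\xi)=\mathbb E[F(f)H(g)\mid\xi]=\mathbb E[F(f)\mid z]\cdot\mathbb E[H(g)\mid z'] .$$
For $\zeta\in\mathbb C$, let $T_\zeta G=\sum_j\zeta^jG^{=j}$. Let $\mathcal D$ be the set of complex numbers within distance $1/20$ of the interval $[0,1]$.

**Lemma 5.4.** For every $\zeta\in\mathcal D$, we have $\|T_\zeta G\|_1\le\|F\|_2\|H\|_2$.

*Proof.* First consider a single coordinate. Let $(NH)(s)=\mathbb E_{t\in\mathbb F_3}H(1+t^2-s)$. This operator exchanges the two nontrivial characters, up to scalars of modulus $|1+2\omega|/3=3^{-1/2}$. So it multiplies the norm of every mean-zero function by $3^{-1/2}$.

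Write $F=a+F_0$ and $H=b+H_0$ with $F_0,H_0$ of mean zero. Put $u=\mathbb E[F_0(f)\mid\xi]$ and $v=\mathbb E[H_0(g)\mid\xi]$. Then $\mathbb Eu=0$ and
$$\mathbb E|u|^2=\left(\tfrac23+\tfrac13\cdot\tfrac13\right)\|F_0\|_2^2=\tfrac79\|F_0\|_2^2,$$
and likewise for $v$. Moreover,
$$T_\zeta G=\zeta G+(1-\zeta)\mathbb EG=(a+\zeta u)(b+\zeta v)+\zeta(1-\zeta)uv+(1-\zeta)\,\mathbb E[F_0\cdot NH_0].$$

Choose $\tau_1,\tau_2$ with $\tau_1^2=\zeta(1-\zeta)$ and $\tau_2^2=(1-\zeta)/3$. The last expression is the bilinear dot product of the vectors
$$Y_\xi F=\bigl(a+\zeta u,\ \tau_1u,\ 3^{-1/4}\tau_2F_0\bigr),\qquad Y'_\xi H=\bigl(b+\zeta v,\ \tau_1v,\ 3^{1/4}\tau_2NH_0\bigr)$$
in $\mathbb C^5$, where a function on $\mathbb F_3$ stands for its three values.

Let $S=|\zeta|+|1-\zeta|$, so that $1\le S\le1.1$. Then
$$\mathbb E_\xi|Y_\xi F|^2=|a|^2+\left(\tfrac79|\zeta|S+3^{-1/2}|1-\zeta|\right)\|F_0\|_2^2\le|a|^2+\tfrac79S^2\|F_0\|_2^2\le\|F\|_2^2 .$$
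The same calculation applies to $Y'$, and both are valid for complex functions. So $Y$ and $Y'$ are contractions from $L^2(\mathbb F_3)$ to the Hilbert space of $\mathbb C^5$-valued functions of $\xi$.

Their $R$-th tensor powers are also contractions. The identity
$$T_\zeta G(\xi)=(Y^{\otimes R}F)(\xi)\cdot(Y'^{\otimes R}H)(\xi)$$
holds for product functions $F,H$, and hence for all $F,H$ by bilinearity. Cauchy–Schwarz now gives the lemma. ∎

**Lemma 5.5.** There is an absolute constant $\theta>0$ with the following property. Suppose that $\|F\|_2,\|H\|_2\le1$, and that
$$|\mathbb E[F(f)H(g)q]|\le3^{1-m}\|q\|_2$$
for every real $q(f,p)$ of degree at most $m$. Then $\|G\|_1\le4\cdot3^{-\theta m}$.

*Proof.* For $j\le m$, the function $q=\mathbb E[G^{=j}(\xi)\mid f,p]$ has degree at most $j$ and norm at most $\|G^{=j}\|_2$. Since $\mathbb E[F(f)H(g)q]=\|G^{=j}\|_2^2$, we get $\|G^{=j}\|_2\le3^{1-m}$.

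Consider the polynomial
$$\Phi(\zeta)=\mathbb E[\mathrm{sgn}(G)\,T_\zeta G]=\sum_jc_j\zeta^j .$$
By Lemma 5.4, $|\Phi|\le1$ on $\mathcal D$, so Cauchy's estimate gives $|c_j|\le20^j$. We also have $|c_j|\le3^{1-m}$ for $j\le m$. Hence, for $|\zeta|\le1/60$,
$$|\Phi(\zeta)|\le\tfrac{60}{59}\,3^{1-m}+\sum_{j>m}3^{-j}\le4\cdot3^{-m}.$$

Remove this disc from the interior of $\mathcal D$. In the resulting domain, let $\theta\in(0,1)$ be the harmonic measure of the circle $|\zeta|=1/60$ seen from the point $1$. Since $\log|\Phi|$ is subharmonic, the two-constants theorem [Ran, §4.3] gives
$$\|G\|_1=\Phi(1)\le(4\cdot3^{-m})^\theta\le4\cdot3^{-\theta m}. \qquad ∎$$

*Proof of Lemma 5.2.* Choose $k_1=O(m)$, and then $k=O(m)$ with $k\ge k_1+m$, so that
$$\beta^m3^{-k_1/4}\le3^{-m},\qquad\beta^{2(k_1+m)}3^{-k/4}\le3^{-m}.$$
Put $F=A^{\le k}$ and $H=B^{\le k_1}$. Let $q$ be real of degree at most $m$, with $\|q\|_2=1$. Since $A$ and $B$ take values in $[0,1]$, Cauchy–Schwarz gives
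$$|\mathbb E_U[A(f)B(g)q]|\le3^{-m}.$$

By Lemma 5.3 with $D=A$, replacing $B$ by $H$ changes this expectation by at most $3^{-m}$. The function $H(g)q$ has degree at most $k_1+m$, and by (2.1) its norm is at most $\beta^{k_1+m}$. So by Lemma 5.3, with $f,g$ exchanged and $D=1$, replacing $A$ by $F$ costs at most another $3^{-m}$.

The product $F(f)H(g)q$ has degree at most $4k$, so its expectation is the same in the product setting. Thus the hypothesis of Lemma 5.5 holds.

Let $\tilde F(z)=\mathbb E[F(f)\mid z]$ and $\mathcal A=\min(|\tilde F|,1)$. Define $\mathcal B$ from $H$ and $z'$ in the same way. Then $\mathcal A(z)\mathcal B(z')\le|G|$, which proves item 3.

For item 1, use $\min(|t|,1)\ge|t|-t^2/4$, together with $\mathbb E\tilde F=\mathbb EA$ and $\mathbb E\tilde F^2\le\mathbb EA^2\le\mathbb EA$.

For item 2, $\tilde F$ is obtained from $F$ by a Markov operator acting on each coordinate separately, and $\mathcal A$ is a $1$-Lipschitz function of $\tilde F$. Neither operation increases influences, so $\mathrm{Inf}_x(\mathcal A)\le\mathrm{Inf}_x(F)=\mathrm{Inf}_x^{\le k}(A)$. The same arguments apply to $\mathcal B$, as $k_1\le k$. ∎

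### 5.2 Optimality of the degree

On $\mathsf P_{r,2d}$, the influences of [DHSV] are defined for $k<3^d/2$. The next proposition shows that, in this range, $\mathrm{MIS}(\mu,\delta,k)$ with any $\delta>0$ forces $d=\Omega(\log\log 1/\mu)$ for large $r$.

**Proposition 5.6.** Let $r\ge2d\ge2$ and $U=\mathsf P_{r,d}$. There are sets $A,B\subseteq U^2$ of density at least $3^{-9^d}$, with no edges between them, such that $\widehat A(\alpha)=\widehat B(\alpha)=0$ whenever $0<|\alpha|<3^d$.

*Proof.* Let $n_j$ count the monomials of degree $j$ in the first $2d$ coordinates of $\mathbb F_3^r$, with individual degrees at most $2$. These are the coefficients of $(1+t+t^2)^{2d}$, which increase strictly up to the middle. So $n_d<n_{2d}\le9^d$.

Let $\tau(f)\in\mathbb F_3^{n_{2d}}$ list the coefficients in $f$ of those monomials that have degree $2d$. The vector $\tau(\pm(p^2+1))$ is determined by the sign and by $n_d$ coefficients of $p$. It therefore takes at most $2\cdot3^{n_d}<3^{n_{2d}}$ values and misses some $v$. Put $A=\tau^{-1}(0)$ and $B=\tau^{-1}(v)$. No edge joins these sets.

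Both sets are invariant under adding elements of $\mathsf P_{r,2d-1}$. So their Fourier coefficients vanish outside $\mathsf P_{r,2d-1}^\perp=\mathsf P_{r,2r-2d}$. Nonzero members of this space have support at least $3^d$; see [DHSV, Lemmas 2.1 and 2.2]. ∎

## A Hardness of Graph Coloring

We prove Theorem 1.5 by using our graphs in the reduction of [DMR, DS, DHSV]. Let $\mu=s^{c_0}$ for a small constant $c_0>0$, and take $\delta,k$ from Theorem 1.4.

For general affine constraints, let $U=\mathsf P_{r,d}$ be the space in part 2. For constraints $y\mapsto\gamma y+\gamma'$, let $U=U_{w,d}$ be the space in part 1. Such a substitution turns an admissible monomial into a combination of its divisors. So in both cases $U$ and $U^2$ are invariant under the constraints.

The output graph has vertex set $V_2\times U^2$, which gives the stated sizes. We join $(v,f)$ to $(v',f')$ if there are edges $e=(u,v)$ and $e'=(u,v')$ such that $f\circ\pi_e^{-1}$ and $f'\circ\pi_{e'}^{-1}$ are adjacent in $\mathcal G_U$.

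**Lemma A.1 (Completeness).** If a labeling satisfies all edges incident to $S\subseteq V_2$, then $S\times U^2$ is $3$-colorable.

*Proof.* Color $(v,f)$ by the value of $f$ at the label of $v$. The colors of adjacent vertices are the values of $f\circ\pi_e^{-1}$ and $f'\circ\pi_{e'}^{-1}$ at the label of $u$, and these differ. ∎

**Lemma A.2 (Soundness).** If there is an independent set of density at least $2\mu$, then some labeling satisfies a $\mu(\delta/k)^2$ fraction of the edges.

*Proof.* Let $I_v:U^2\to\{0,1\}$ indicate the part of the independent set over $v$. The set $J=\{v:\mathbb EI_v\ge\mu\}$ has density at least $\mu$ in $V_2$. For $v\in J$, let $\mathcal L(v)=\{x:\mathrm{Inf}^{\le k}_x(I_v)\ge\delta\}$. The degree $k$ influences sum to at most $k$, so $|\mathcal L(v)|\le k/\delta$.

Let $e=(u,v)$ and $e'=(u,v')$ with $v,v'\in J$, possibly equal. Apply Theorem 1.4 to $h\mapsto I_v(h\circ\pi_e)$ and $h\mapsto I_{v'}(h\circ\pi_{e'})$. It shows that $\pi_e(\mathcal L(v))$ and $\pi_{e'}(\mathcal L(v'))$ intersect.

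Label each $v\in J$ uniformly from $\mathcal L(v)$. For each $u$ with a neighbor in $J$, fix one such edge $e'=(u,v')$, and label $u$ uniformly from $\pi_{e'}(\mathcal L(v'))$. Every edge incident to $J$ is then satisfied with probability at least $(\delta/k)^2$. By right-regularity, these edges form at least a $\mu$ fraction of $E$. ∎

Since $\mu(\delta/k)^2=\mu^{O(1)}$, this quantity exceeds $s$ when $c_0$ is small enough. Theorem 1.5 follows.
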